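\documentclass{article}
\usepackage{amssymb,amsmath}
\begin{document}
\title{An observation on the prime divisors of the partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\Large Summarium}
\end{center}
{\small
The size of the number $p(n)$ of partitions of $n$ is known with great
accuracy, but little is known about its prime factors. Erd\H{o}s asked how
many different primes divide the product
\[
p(1)\,p(2)\cdots p(N).
\]
Schinzel and Wirsing showed in 1987 that there are at least a constant times
$\log N$ of them. This paper proves that their number grows at least like a
power of $N$: it exceeds a constant times
\[
\frac{\sqrt N}{\log N}.
\]
In fact this many of the partition numbers are multiplicatively independent,
and there is a corresponding bound in short intervals. It follows that $p(n)$
infinitely often has a prime factor greater than a constant times $\sqrt n$.
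Erd\H{o}s also asked whether the number of primes eventually exceeds $N$. That
question is not answered here.

One step uses the device by which Euler found his recurrence for the
sums of divisors: write a function as an infinite product, take the logarithm,
and differentiate. Applied to the principal term of $p(n)$, it shows that the
logarithms of certain products of powers of partition numbers are very nearly
squares of distances in a Euclidean space of small dimension. Many points in
such a space must determine distances of many different orders of magnitude,
and a few primes cannot supply them all. The same argument applies to the
coefficients of the modular invariant $j$ and to a general class of sequences.
For that class the order $\sqrt N/\log N$ is shown to be best possible.
\par}

\bigskip

1. Let $p(n)$ be the number of partitions of $n$, so that
\[
1+p(1)x+p(2)x^2+\cdots=\frac{1}{(1-x)(1-x^2)(1-x^3)\cdots},
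\]
and let $F(N)$ be the number of different primes dividing
$p(1)p(2)\cdots p(N)$. By the \emph{rank} of a finite collection of positive
rationals we mean the rank of the multiplicative group that they generate.
This is the largest number of multiplicatively independent members of the
collection, and it is at most the number of primes occurring in them. We write
$X\gg Y$ when $X\ge cY$ for a positive constant $c$. The integer $N$ is always
taken sufficiently large, except in numerical examples.

\medskip

2. The first twenty partition numbers factor as follows.
\[
\begin{array}{llll}
p(1)=1, & p(6)=11, & p(11)=2^3\cdot7, & p(16)=3\cdot7\cdot11,\\
p(2)=2, & p(7)=3\cdot5, & p(12)=7\cdot11, & p(17)=3^3\cdot11,\\
p(3)=3, & p(8)=2\cdot11, & p(13)=101, & p(18)=5\cdot7\cdot11,\\
p(4)=5, & p(9)=2\cdot3\cdot5, & p(14)=3^3\cdot5, & p(19)=2\cdot5\cdot7^2,\\
p(5)=7, & p(10)=2\cdot3\cdot7, & p(15)=2^4\cdot11, & p(20)=3\cdot11\cdot19.
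\end{array}
\]
Thus $F(20)=7$. The size of the numbers does not by itself force new primes to
appear. Indeed $\log p(N)$ has order $\sqrt N$, so three fixed primes already
produce far more than $N$ integers below $p(N)$.

\medskip

3. Erd\H{o}s asked whether $F(N)$ tends to infinity, and whether $F(N)>N$ for
all large $N$.\footnote{This is Problem 1106 in T.~F. Bloom's collection
\emph{Erd\H{o}s Problems}.} Schinzel deduced the first assertion from a theorem
of Tijdeman.\footnote{The argument is given in P. Erd\H{o}s and A. Ivi\'c,
\emph{The distribution of values of a certain class of arithmetic functions at
consecutive integers}, Colloq. Math. Soc. J\'anos Bolyai \textbf{51} (1990),
45--91.} Schinzel and Wirsing then proved that the rank of
$p(1),\dots,p(N)$, and hence $F(N)$, is $\gg\log N$.\footnote{A. Schinzel and
E. Wirsing, \emph{Multiplicative properties of the partition function}, Proc.
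Indian Acad. Sci. Math. Sci. \textbf{97} (1987), 297--303.} Theirs is the best
earlier bound known to me and the work closest to this one. The plan of forming
very small integer combinations of the numbers $\log p(n)$, by means of the
Hardy--Ramanujan formula, comes from them.

In other directions, Ono's congruences show that every prime divides some
partition number,\footnote{K. Ono, \emph{Distribution of the partition function
modulo $m$}, Ann. of Math. \textbf{151} (2000), 293--307.} and Cilleruelo and
Luca proved that $p(n)$ has a prime factor greater than $\log\log n$ for almost
all $n$.\footnote{J. Cilleruelo and F. Luca, \emph{On the largest prime factor
of the partition function of $n$}, Acta Arith. \textbf{156} (2012), 29--38.}

\medskip

4. The main result replaces the logarithm by a power.

\begin{quote}
\textbf{I.} \emph{Uniformly for integers $1\le R\le N$, the rank of
$p(N),p(N+1),\dots,p(N+R)$ is $\gg\sqrt R/\log N$. In particular}
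\[
F(N)\gg\frac{\sqrt N}{\log N}.
\]
\end{quote}

The second assertion follows from the first on replacing both $N$ and $R$ by
$\lfloor N/2\rfloor$. Since the $r$th prime is $\gg r\log r$, we also obtain
large prime factors. If $(\log N)^3\le R\le N$, then one of
$p(N),\dots,p(N+R)$ has a prime factor $\gg\sqrt R\,\log R/\log N$. In
particular, every interval $[N,2N]$ contains an $n$ for which $p(n)$ has a
prime factor $\gg\sqrt n$.

\medskip

5. For a typical $n$, a simpler argument replaces the $\log\log n$ of
Cilleruelo and Luca by any function that is $o(\log n)$.

\begin{quote}
\textbf{II.} \emph{For each $\theta>0$, the set of $n$ for which $p(n)$ has no
prime factor greater than $\theta\log n$ has upper density at most $14\theta$.}
\end{quote}

\medskip

6. Only two properties of $p(n)$ will be used. Let
$0<\rho_1\le\rho_2\le\cdots$ be a nonempty sequence, finite or infinite, with
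$\sum1/\rho_j<\infty$, and put
\[
\Pi(z)=\Bigl(1+\frac z{\rho_1}\Bigr)\Bigl(1+\frac z{\rho_2}\Bigr)
\Bigl(1+\frac z{\rho_3}\Bigr)\cdots .
\]
Fix $A>0$, $\delta>0$ and a real number $\alpha$. We consider sequences of
positive rationals $a(n)$ such that, for all large $n$,
\begin{gather}
a(n)=A\,\Pi(n+\alpha)\bigl(1+O(e^{-\delta\sqrt n})\bigr),\label{approx}\\
\text{the exponent of each prime in $a(n)$ lies between $-n^3$ and $n^3$.}
\label{height}
\end{gather}

\begin{quote}
\textbf{III.} \emph{For every such sequence, the rank of $a(N),\dots,a(N+R)$
is $\gg\sqrt R/\log N$, uniformly for $1\le R\le N$. On the other hand, for any
$\Pi,A,\delta,\alpha$ there is such a sequence for which the rank of
$a(1),\dots,a(N)$ is $O(\sqrt N/\log N)$.}
\end{quote}

The constants here may depend on the sequence. We shall see in \S9 that $p(n)$
belongs to this class, so that I follows from III. The class then also contains
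the values of $p$ along any fixed arithmetic progression, as one sees by
rescaling the $\rho_j$.

Another example is the sequence of coefficients of the modular invariant $j$.
These are positive integers equal to
$2\pi n^{-1/2}I_1(4\pi\sqrt n)+O(e^{2\pi\sqrt n})$,\footnote{H. Rademacher,
\emph{The Fourier coefficients of the modular invariant $J(\tau)$}, Amer. J.
Math. \textbf{60} (1938), 501--512.} and $2I_1(w)/w$ is the product of
$1+w^2/\lambda^2$ over the positive zeros $\lambda$ of the Bessel function
$J_1$.

\medskip

7. I have not been able to prove that $F(N)>N$. The second half of III shows
that no larger order of the rank can follow from \eqref{approx} and
\eqref{height} alone. Some further property of the partition numbers would be
needed.

\medskip

8. An example will show what kind of numbers are to be constructed. Given a
polynomial $f$ with integer coefficients, we expand
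\begin{equation}\label{xi}
(1-x)f(x)^2=\sum_m b_mx^m
\qquad\text{and put}\qquad
\xi(f)=\prod_m a(N+m)^{-b_m}.
\end{equation}
For $a(n)=p(n)$ and $N=200$ this gives
\[
\xi(1)=\frac{p(201)}{p(200)}=1.089\ldots,\qquad
\xi(1-x)=\frac{p(201)^3\,p(203)}{p(200)\,p(202)^3}=1.000001\ldots.
\]
Both numbers exceed $1$, and by very different amounts. We want a long sequence
of such numbers, formed with exponents $b_m$ no larger than a power of $N$. The
powers of $1-x$ give only $O(\log N)$ of them, because their coefficients grow
exponentially. We shall instead find $\gg\sqrt R$ suitable polynomials whose
coefficients are all $-1$, $0$ or $1$.

\medskip

9. First we write the principal term of $p(n)$ as a product. Let
$\kappa=\pi\sqrt{2/3}$ and
\[
S(z)=\frac{\sinh\kappa\sqrt z}{\sqrt z}
=\kappa\prod_{j\ge1}\Bigl(1+\frac{2z}{3j^2}\Bigr).
\]
The first term of the Hardy--Ramanujan--Rademacher formula
gives\footnote{H. Rademacher, \emph{On the partition function $p(n)$}, Proc.
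London Math. Soc. (2) \textbf{43} (1937), 241--254.}
\[
p(n)=\frac1{\pi\sqrt2}\,S'\Bigl(n-\frac1{24}\Bigr)
+O\bigl(e^{\kappa\sqrt n/2}\bigr),
\]
and the principal term is asymptotic to $e^{\kappa\sqrt n}/(4\sqrt3\,n)$.

By Rolle's theorem, the derivatives of the partial products of $S$ have only
negative zeros. By Hurwitz's theorem the same holds for $S'$, since
$S'(0)=\kappa^3/6\ne0$. As $S'$ is a nonconstant entire function of order
$1/2$, Hadamard's factorization theorem gives
$S'(z)=\frac16\kappa^3\,\Pi(z)$ with $\Pi$ as in \S6. Since $\kappa/2>1$,
condition \eqref{approx} holds for $p(n)$ with $\alpha=-1/24$ and $\delta=1$.
Condition \eqref{height} holds because $p(n)$ is an integer not exceeding
$2^n$.

\medskip

10. From now on $a(n)$ is any sequence as in \S6. We treat $\Pi$ as Euler
treated the product of the factors $1-x^j$.\footnote{L. Euler,
\emph{Observatio de summis divisorum}, Novi Comm. Acad. Sci. Petrop.
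\textbf{5} (1760), 59--74, \S\S19--23. There is an English translation by
J.~Bell, \emph{An observation on the sums of divisors}.} That is, we
differentiate the logarithm, expand the fraction that comes from each factor,
and collect the expansions. An integral takes the place of his geometric
series. For $z>0$ we find
\begin{equation}\label{logder}
\frac{\Pi'(z)}{\Pi(z)}=\sum_j\frac1{z+\rho_j}
=\int_0^\infty e^{-zt}\,\Theta(t)\,dt,
\qquad \Theta(t)=\sum_je^{-\rho_jt}.
\end{equation}
The function $\Theta$ stands where Euler found the sums of divisors, and what
we need from it is that it is positive. Integrating from $z$ to $z+m$ gives
\begin{equation}\label{integrated}
\log\Pi(z+m)-\log\Pi(z)
=\int_0^\infty(1-e^{-mt})\,e^{-zt}\,\Theta(t)\,\frac{dt}t .
\end{equation}

\medskip

11. Fix $z=N+\alpha$. Define a measure on $t>0$, and the corresponding norm, by
\[
d\nu(t)=\frac{1-e^{-t}}t\,\Theta(t)\,e^{-zt}\,dt,
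\qquad \|\varphi\|^2=\int_0^\infty\varphi(t)^2\,d\nu(t).
\]
The coefficients $b_m$ in \eqref{xi} have sum zero. Multiplying
\eqref{integrated} by $-b_m$ and adding, we therefore obtain
\begin{equation}\label{square}
-\sum_mb_m\log\Pi(z+m)=\|f(e^{-t})\|^2.
\end{equation}
Thus $\log\xi(f)$ is the square of a length, apart from the error in
\eqref{approx}.

We need two bounds for the measure. We have $e^{-t}\le(1-e^{-t})/t\le1$ and
$\Theta(t)\ge e^{-\rho_1t}$, and the sum in \eqref{logder} tends to zero as
$z\to\infty$. Hence, for large $N$,
\begin{equation}\label{measure}
d\nu(t)\ge e^{-2zt}\,dt,
\qquad
\int_0^\infty e^{zt/2}\,d\nu(t)\le\sum_j\frac1{z/2+\rho_j}\le1 .
\end{equation}

\medskip

12. Let $\varepsilon>0$ be a small constant depending only on $\delta$, and put
\[
D=\lfloor\varepsilon R\rfloor,\qquad \eta=D/z .
\]
If $D<2$, then $R$ is bounded. In that case the lower bound in III asks only
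that the rank be positive, which is true because $a(N)>1$. So suppose that
$D\ge2$. Let $l$ be the least odd integer with $l^2\ge2D$, and put $k=2(l-1)$.
Then
\[
k\ge4,\qquad \sqrt D\le k\le5\sqrt D .
\]
We have $\eta\le2\varepsilon$ and
$3k\log(1/\eta)\le15\sqrt z\,\sqrt\eta\,\log(1/\eta)$. We may therefore fix
$\varepsilon\le10^{-11}$ so small that
\begin{equation}\label{param}
\eta\le10^{-10},\qquad \eta^{3k}\ge e^{-\delta\sqrt N/2}.
\end{equation}

Call a polynomial $f=\sum f_mx^m$ \emph{admissible} if it is nonzero, has
degree less than $D$, and has all its coefficients in $\{-1,0,1\}$. For such
$f$, the number $\xi(f)$ lies in the group generated by $a(N),\dots,a(N+R)$,
and $\sum|b_m|\le2D^2$.

\medskip

13. We first show that the power sums $M_i=\sum_mf_mm^i$ of an admissible
polynomial cannot all be small. More precisely, \emph{there is an $i$ with
$0\le i\le k$ and}
\begin{equation}\label{moment}
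|M_i|\ge\tfrac12\,12^{-k}D^i .
\end{equation}
For this we use a polynomial with a sharp peak, a device borrowed from Borwein,
Erd\'elyi and K\'os.\footnote{P. Borwein, T. Erd\'elyi and G. K\'os,
\emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. (3)
\textbf{79} (1999), 22--46. They use it to bound the order of vanishing at $1$.
The lower bound in \S14 is akin to their estimates on $[0,1]$.} Put
$\sigma_j=\sin^2(\pi j/l)$ and
\[
h(y)=\prod_{j=1}^{(l-1)/2}\Bigl(1-\frac y{\sigma_j}\Bigr)^4,
\qquad\text{so that}\qquad
h(\sin^2\vartheta)=\Bigl(\frac{\sin l\vartheta}{l\sin\vartheta}\Bigr)^4 .
\]
This polynomial has degree $k$. It satisfies $h(0)=1$, and
$0\le h(y)\le l^{-4}y^{-2}$ for $0<y\le1$. Consequently
\[
\sum_{m=1}^Dh(m/D)\le\frac{D^2}{l^4}\cdot\frac{\pi^2}6<\frac12 .
\]
If $m_0$ is the least index with $f_{m_0}\ne0$, and $y_0=m_0/D$, it follows
that
\begin{equation}\label{peak}
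\Bigl|\sum_mf_m\,h\Bigl(\frac mD-y_0\Bigr)\Bigr|\ge\frac12 .
\end{equation}

In each linear factor $1-(y-y_0)/\sigma_j$, the absolute values of the two
coefficients add up to at most $3/\sigma_j$. Also
$\prod_j\sigma_j=l/2^{l-1}\ge4^{-(l-1)/2}$. Hence
$h(y-y_0)=\sum_{i\le k}h_iy^i$ with $\sum|h_i|\le12^k$. The sum in \eqref{peak}
equals $\sum_ih_iM_i/D^i$, and \eqref{moment} follows.

\medskip

14. Next we replace $f(e^{-t})$ by its Taylor polynomial
\[
\tau_f(t)=\sum_{0\le i<2k}M_i\,\frac{(-t)^i}{i!}.
\]
This depends linearly on $f$ and lies in a space of dimension $2k$. We claim
that, for admissible $f$,
\begin{equation}\label{taylor}
\|\tau_f\|\ge\eta^{3k/2},
\qquad
\|f(e^{-t})-\tau_f\|\le\tfrac12\,\eta^{3k/2}.
\end{equation}

For the first inequality we use the Laguerre polynomials
$L_j(s)=\sum_i\binom ji(-s)^i/i!$, which are orthonormal for $e^{-s}\,ds$ on
$s>0$. Write $\tau_f(t)=\sum_{j<2k}\gamma_jL_j(2zt)$. Comparing coefficients,
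\[
\frac{|M_i|}{(2z)^i}=\Bigl|\sum_{j<2k}\binom ji\gamma_j\Bigr|
\le4^k\max_j|\gamma_j| .
\]
With the index $i$ of \eqref{moment}, this gives
$\max|\gamma_j|\ge\frac12(\eta/96)^k$. By the first bound in \eqref{measure},
\[
\|\tau_f\|\ge\Bigl(\frac1{2z}\sum_j\gamma_j^2\Bigr)^{1/2}
\ge\frac{(\eta/96)^k}{\sqrt{8z}} .
\]
Now $\sqrt{8z}=\sqrt{8D/\eta}\le3k\eta^{-1/2}\le(3\eta^{-1/4})^k$. Hence
$\|\tau_f\|\ge(\eta^{5/4}/288)^k$. This is at least $\eta^{3k/2}$, because
$\eta^{-1/4}>288$ by \eqref{param}.

For the second inequality, apply Taylor's theorem to each $e^{-mt}$. For
$t\ge0$ it gives
\[
|f(e^{-t})-\tau_f(t)|\le D\,\frac{(Dt)^{2k}}{(2k)!}
=D(4\eta)^{2k}\,\frac{(zt/4)^{2k}}{(2k)!}
\le D(4\eta)^{2k}e^{zt/4}.
\]
By the second bound in \eqref{measure}, the norm of the difference is at most
$D(4\eta)^{2k}$. Since $D\le k^2\le2^k$, this is at most
$(32\eta^2)^k\le\frac12\eta^{3k/2}$, and the claim is proved.

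\medskip

15. We can now return to the numbers $a(n)$. By \eqref{taylor} and
\eqref{param}, every admissible $f$ satisfies
\[
\tfrac12\|\tau_f\|\le\|f(e^{-t})\|\le\tfrac32\|\tau_f\|,
\qquad
\|\tau_f\|^2\ge e^{-\delta\sqrt N/2}.
\]
On the other hand, \eqref{approx} and \eqref{square} give
\[
\log\xi(f)=\|f(e^{-t})\|^2+O\bigl(N^2e^{-\delta\sqrt N}\bigr),
\]
where the factor $A$ has cancelled because $\sum b_m=0$. The error is
$o(\|\tau_f\|^2)$, uniformly in $f$ and $R$. Therefore, for large $N$ and all
admissible $f$,
\begin{equation}\label{size}
0<\tfrac18\|\tau_f\|^2\le\log\xi(f)\le4\|\tau_f\|^2 .
\end{equation}

\medskip

16. It remains to make the lengths $\|\tau_f\|$ take many different sizes. Call
the intervals $[2^i,2^{i+1})$, for integers $i$, the \emph{scales}. The usual
comparison of volumes gives the following fact. \emph{If the distances between
distinct points of a finite set in a Euclidean space of dimension $d$ occupy at
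most $s$ scales, then the set has at most $9^{ds}$ points.}

This is clear for $s=0$, and we proceed by induction. Suppose that the set has
at least two points and that its diameter lies in $[2^i,2^{i+1})$. Choose a
maximal subset whose points are at mutual distances at least $2^{i-1}$. The
open balls of radius $2^{i-2}$ about these points are disjoint, and they lie in
one ball of radius $2^{i+1}+2^{i-2}=9\cdot2^{i-2}$. So at most $9^d$ points
have been chosen. By maximality, every point of the set is at distance less
than $2^{i-1}$ from a chosen one. The set thus splits into at most $9^d$ parts
of diameter less than $2^i$. The distances within each part occupy at most
$s-1$ scales, which completes the induction.

\medskip

17. Apply this to the points $\tau_g$, where $g$ runs over the $2^D$
polynomials of degree less than $D$ with coefficients $0$ or $1$. The
difference of two distinct such polynomials is admissible. Hence the points are
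distinct, by \eqref{taylor}, and each distance between them has the form
$\|\tau_f\|$ with $f$ admissible. If these distances occupy $s$ scales, then
$2^D\le9^{2ks}$. Since $k\le5\sqrt D$, we get
\[
s\ge\frac{D\log2}{2k\log9}\ge\frac{\sqrt D}{32}.
\]

Take a distance from every fourth occupied scale, beginning with the largest.
With $T=\lceil\sqrt D/128\rceil$, we obtain admissible polynomials
$f^{(1)},\dots,f^{(T)}$ for which each length $\|\tau_{f^{(j)}}\|$ is more than
eight times the next. Put $\xi_j=\xi(f^{(j)})$. By \eqref{size}, the numbers
$\log\xi_j$ are positive and
\[
\log\xi_j>2\log\xi_{j+1}\qquad(1\le j<T).
\]
Each of these logarithms therefore exceeds the sum of all the later ones. It
follows that the $2^T$ products
\begin{equation}\label{products}
\xi_1^{e_1}\xi_2^{e_2}\cdots\xi_T^{e_T},\qquad e_j\in\{0,1\},
\end{equation}
are all different.

\medskip

18. Now let $r$ be the rank of a finitely generated group of positive
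rationals. The vectors of prime exponents of its elements span a rational
vector space of dimension $r$, and some $r$ coordinates determine each vector
in that space. So the number of elements of the group in which every prime has
exponent between $-N^6$ and $N^6$ is at most
\begin{equation}\label{count}
(2N^6+1)^r\le N^{7r}.
\end{equation}

The products \eqref{products} belong to the group generated by
$a(N),\dots,a(N+R)$. By \eqref{height}, the exponent of a prime in any of them
has absolute value at most $T\cdot2D^2\cdot(2N)^3\le N^6$. Hence
$2^T\le N^{7r}$, that is,
\[
r\ge\frac{T\log2}{7\log N}\gg\frac{\sqrt R}{\log N}.
\]
This proves the first half of III and, by \S9, assertion I.

\medskip

19. For II we take divided differences in place of the polynomials $f$. This
part stays close to the method of Schinzel and Wirsing. Put
$\ell=\lfloor\log N/\log\log N\rfloor$, so that $\ell!\le N$. Let
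\[
N\le n_0<n_1<\dots<n_J<N+\ell,
\]
and let $r$ be the rank of $a(n_0),\dots,a(n_J)$. We claim that $J\le14r$.

For $1\le j\le J$ define
\[
\zeta_j=\prod_{i=0}^ja(n_i)^{d_{ij}},
\qquad
d_{ij}=(-1)^{j-1}\,\ell!\prod_{\substack{0\le m\le j\\ m\ne i}}
\frac1{n_i-n_m}.
\]
The denominator divides $(n_i-N)!\,(N+\ell-1-n_i)!$, which divides $\ell!$. So
the $d_{ij}$ are integers of absolute value at most $N$. Their sum over $i$ is
zero, since a divided difference of a constant vanishes. The mean value theorem
for divided differences, together with \eqref{approx} and \eqref{logder}, gives
\[
\log\zeta_j=\frac{\ell!}j\sum_m\frac1{(z_j+\rho_m)^j}
+O\bigl(N^2e^{-\delta\sqrt N}\bigr)
\]
for some $z_j$ between $z$ and $z+\ell$. The main term is at least
$(2N)^{-\ell}$, so the error is negligible. Replacing $z_j$ by $z$ changes the
main term by a factor $1+O(\ell^2/N)$. Thus the numbers $\log\zeta_j$ are
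positive, and
\[
\log\zeta_{j+1}\le\frac2N\,\log\zeta_j\qquad(1\le j<J).
\]
It follows that the products $\zeta_1^{e_1}\cdots\zeta_J^{e_J}$, with integers
$0\le e_j\le\sqrt N$, are all different. Their prime exponents have absolute
value at most $\ell^2N^{3/2}(2N)^3\le N^6$. So \eqref{count} gives
$N^{J/2}\le N^{7r}$, which is the claim.

\medskip

20. Take $a(n)=p(n)$, and let the $n_i$ be those integers $n$ in $[N,N+\ell)$
for which $p(n)$ has no prime factor greater than $\theta\log n$. Then $r$ is
at most the number of primes up to $\theta\log2N$. By the prime number theorem
this is $(\theta+o(1))\ell$. Hence there are at most $(14\theta+o(1))\ell$ such
integers in the interval. Dividing the large integers into consecutive
intervals of this kind, we obtain II.

\medskip

21. Finally we construct the sequence promised in the second half of III. Let
$M$ be a large power of $2$, and put
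\[
J=\Bigl\lceil\frac{2\delta\sqrt M}{\log M}\Bigr\rceil,
\qquad g_j=1+M^{-j}\quad(0\le j\le J).
\]
For $M\le n<2M$, the number $\log\bigl(A\,\Pi(n+\alpha)\bigr)$ is positive and
is $O(M)$. Subtract from it the largest integer multiple $e_0\log g_0$ that
does not exceed it. From the remainder subtract the largest possible multiple
$e_1\log g_1$, and continue in this way up to $g_J$. Then $e_0=O(M)$, and
$e_j\le\log g_{j-1}/\log g_j\le2M$ for $j\ge1$. The last remainder is less than
$M^{-J}\le e^{-\delta\sqrt n}$. Hence
\[
a(n)=g_0^{e_0}g_1^{e_1}\cdots g_J^{e_J}
\]
satisfies \eqref{approx}. Every prime occurs in each $g_j$ with exponent
$O(\sqrt M)$, and so it occurs in $a(n)$ with exponent $O(M^2)$. This gives
\eqref{height}. For the finitely many remaining $n$ we put $a(n)=1$.

The terms with $M\le n<2M$ have rank at most $J+1$. Summing over the powers
$M\le N$ of $2$, we find that the rank of $a(1),\dots,a(N)$ is
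$O(\sqrt N/\log N)$. This completes the proof of I, II and III.

\end{document}
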